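\documentclass{amsart}
\usepackage{hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\title[The dimension formula for double base expansions]{A short proof of the dimension formula for double base expansions and binary shifts with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Double base expansions, univoque set, Hausdorff dimension, topological entropy, Lorenz map}
\subjclass{11A63, 28A78, 37B10, 37B40}

\begin{document}

\begin{abstract}
Lu, Steiner and Zou (2025) determined the Hausdorff dimension of the set of numbers with a unique expansion in a pair of bases $q_0,q_1>1$, and more generally that of the projection of a binary shift with a hole. They also showed that these dimensions vary continuously. We give short, self-contained proofs of these results. For every pair of bases, the projection of a shift with a hole is either bi-Lipschitz or onto an interval. Applying this alternative to the bases $q_0^t,q_1^t$, $t>0$, gives the dimension formula, and its stability under small changes of the hole gives the continuity. No thermodynamic formalism, generating functions or substitutions are needed.
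\end{abstract}

\maketitle

\section{Introduction}
Let $q=(q_0,q_1)$ with $q_0,q_1>1$. The \emph{value} of $\bu=u_1u_2\cdots\in\{0,1\}^\infty$ is
\[
\pi_q(\bu):=\sum_{k=1}^\infty\frac{u_k}{q_{u_1}\cdots q_{u_k}}\ \in\ I_q:=\Big[0,\frac1{q_1-1}\Big],
\]
and $\bu$ is an \emph{expansion} of this number. The numbers with exactly one expansion form the \emph{univoque set}~$\cU_q$, and we put $U_q:=\pi_q^{-1}(\cU_q)$. For $t>0$, we write $q^t:=(q_0^t,q_1^t)$.

For equal bases, Glendinning and Sidorov~\cite{GS} found when $\cU_q$ has positive dimension. The expression of the dimension by an entropy and its continuity are due to Komornik, Kong and Li~\cite{KKL} and Allaart and Kong~\cite{AK}. For arbitrary bases, Komornik, Steiner and Zou~\cite{KSZ} studied the generalised Komornik--Loreti constant $\cK(q_0):=\inf\{q_1>1:\cU_{q_0,q_1}\text{ is uncountable}\}$, which satisfies
\begin{equation}\label{e:threshold}
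\dim_H\cU_q>0\quad\Longleftrightarrow\quad q_1>\cK(q_0).
\end{equation}
Lu, Steiner and Zou~\cite{LSZ} then calculated $\dim_H\cU_q$ and proved its continuity. The purpose of this note is to give simpler proofs of their results.

We need some notation. The \emph{tails} of $\bu$ are the sequences $u_nu_{n+1}\cdots$, $n\ge1$, and an \emph{$i$-tail} is a tail with first digit~$i$. Sequences carry the product topology and the lexicographic order~$\preceq$. Throughout, $\ba\in0\{0,1\}^\infty$ and $\bb\in1\{0,1\}^\infty$. The shift with the hole ${]\ba,\bb[}$ is
\[
\Omega_{\ba,\bb}:=\{\bu:\text{all $0$-tails of $\bu$ are $\preceq\ba$, all $1$-tails of $\bu$ are $\succeq\bb$}\}.
\]
Its elements with first digit~$i$ form a compact set $[i]_{\ba,\bb}$, which contains~$i^\infty$. Let $\ell(\ba,\bb)$ be the largest element of $[0]_{\ba,\bb}$ and $r(\ba,\bb)$ the smallest element of $[1]_{\ba,\bb}$. The \emph{entropy} of a shift-invariant set~$X$ is $h(X):=\lim_{n\to\infty}\frac1n\log\#\{u_1\cdots u_n:\bu\in X\}$.

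The least value of a sequence starting with~$1$ and the greatest value of a sequence starting with~$0$ are
\[
\lambda_q:=\frac1{q_1}\qquad\text{and}\qquad\mu_q:=\frac1{q_0(q_1-1)},
\]
attained only at $10^\infty$ and $01^\infty$ respectively. We have $\lambda_q\le\mu_q$ if and only if $q_1\le\frac{q_0}{q_0-1}$. In this case, $\ba_q$ denotes the largest expansion of~$\lambda_q$ that does not end with~$0^\infty$ (the \emph{quasi-greedy} one), and $\bb_q$ the smallest expansion of~$\mu_q$ that does not end with~$1^\infty$ (the \emph{quasi-lazy} one).

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{LSZ}}]\label{t:main}
For $q_0,q_1>1$, the number $s:=\dim_H\cU_q$ is given as follows.
\begin{enumerate}[\upshape(i)]
\item For $q_1\le\cK(q_0)$, we have $s=0$.
\item For $\cK(q_0)<q_1<\frac{q_0}{q_0-1}$, it lies in $(0,1)$ and is the largest solution of
\[
\pi_{q^s}\big(\ell(\ba_q,\bb_q)\big)=\pi_{q^s}\big(r(\ba_q,\bb_q)\big).
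\]
When $\ba_q,\bb_q\in\Omega_{\ba_q,\bb_q}$, this equation reads $\pi_{q^s}(\ba_q)=\pi_{q^s}(\bb_q)$.
\item For $q_1=\frac{q_0}{q_0-1}$, we have $s=1$.
\item For $q_1>\frac{q_0}{q_0-1}$, it lies in $(0,1)$ and is the unique solution of $q_0^{-s}+q_1^{-s}=1$.
\end{enumerate}
\end{theorem}

It rests on a formula for $d_q(\ba,\bb):=\dim_H\pi_q(\Omega_{\ba,\bb})$.

\begin{theorem}[{\cite[Theorem~1.2]{LSZ}}]\label{t:shift}
Suppose that $\ba,\bb\in\Omega_{\ba,\bb}$, and let $q_0,q_1>1$.
\begin{enumerate}[\upshape(i)]
\item If $\pi_{\beta,\beta}(\ba)<\pi_{\beta,\beta}(\bb)$ for every $\beta>1$, then $h(\Omega_{\ba,\bb})$ and $d_q(\ba,\bb)$ vanish.
\item If not, then there are a largest $\beta>1$ with $\pi_{\beta,\beta}(\ba)=\pi_{\beta,\beta}(\bb)$ and a largest $s>0$ with $\pi_{q^s}(\ba)=\pi_{q^s}(\bb)$, and
\[
h(\Omega_{\ba,\bb})=\log\beta,\qquad d_q(\ba,\bb)=\min\{1,s\}.
\]
\end{enumerate}
\end{theorem}

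The proof in~\cite{LSZ} distinguishes two cases, according to the sign of the \emph{gap}
\[
g_q(\ba,\bb):=\min\pi_q([1]_{\ba,\bb})-\max\pi_q([0]_{\ba,\bb}).
\]
If the gap is not positive, then $\pi_q(\Omega_{\ba,\bb})=I_q$, and a root is found by increasing~$t$ until the gap for~$q^t$ vanishes. The main work concerns a positive gap. There, Barreira's theorem on generalised Moran constructions~\cite{Bar} identifies the dimension with the zero of a pressure function. A unique decomposition of the words of~$\Omega_{\ba,\bb}$ and identities between generating functions then relate this zero to $\ba$ and~$\bb$.

We keep the case distinction of~\cite{LSZ} and show that it makes these three steps unnecessary. Let $s$ be the dimension of $\Omega_{\ba,\bb}$ itself, for the natural metric associated with~$q$. A positive gap for~$q^t$ embeds $\Omega_{\ba,\bb}$ in the line, which forces $s\le t$. A non-positive gap for~$q^t$ maps it onto an interval, which forces $s\ge t$. So $s$ is the exponent at which the gap opens, and this is the formula.

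\begin{example}
Let $\ba=01^\infty$ and $\bb=(10)^\infty$. Then $[1]_{\ba,\bb}$ consists of the concatenations of the words $1$ and~$10$, and
\[
g_q(\ba,\bb)=\frac{q_0}{q_0q_1-1}-\frac1{q_0(q_1-1)}=\frac{(q_0-1)(q_0q_1-q_0-1)}{q_0(q_1-1)(q_0q_1-1)}.
\]
The gap for $q^t$ opens when $q_1^{-t}+(q_0q_1)^{-t}=1$, which is Moran's equation for these two words.
\end{example}

For the entropy formula, see Glendinning and Hall~\cite{GH} and Barnsley, Steiner and Vince~\cite{BSV}. The idea of reading off the entropy from a model of constant slope goes back to Parry~\cite{Par} and Milnor and Thurston~\cite{MT}. Apart from~\cite{LSZ}, the closest predecessors of our argument treat equal bases and the itineraries of an expanding Lorenz map. Barnsley, Harding and Vince~\cite{BHV} showed that $\pi_{\beta,\beta}$ is increasing on these itineraries for $\beta$ down to the largest root. Samuel, Snigireva and Vince~\cite{SSV} bounded the entropy from both sides by comparing them with the itineraries of maps of constant slope.

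The same alternative gives the two continuity theorems.

\begin{theorem}[{cf.\ \cite[Theorem~1.4]{LSZ}}]\label{t:contshift}
The maps $(q,\ba,\bb)\mapsto d_q(\ba,\bb)$ and $(\ba,\bb)\mapsto h(\Omega_{\ba,\bb})$ are continuous.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem~1.5]{LSZ}}]\label{t:cont}
Both $\dim_H\cU_q$ and $h(U_q)$ depend continuously on $q\in(1,\infty)^2$.
\end{theorem}

Earlier results of the type of Theorem~\ref{t:contshift} are due to Raith~\cite{Rai}, for expanding piecewise monotonic maps with holes, and to Labarca and Moreira~\cite{LM}, for the entropy of lexicographic shifts. The proof in~\cite{LSZ} approximates $(\ba,\bb)$ by means of substitutions, in several cases. We only need to observe that a strict gap and a strict overlap both survive a small change of the hole. The further result \cite[Theorem~1.6]{LSZ}, on rectangles where $d_q$ is constant, is not treated here.

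Section~\ref{s:formula} contains the proofs of Theorems~\ref{t:main} and~\ref{t:shift}, and Section~\ref{s:cont} those of Theorems~\ref{t:contshift} and~\ref{t:cont}. Two known facts are quoted in~\cite{LSZ} for Theorem~\ref{t:main}: the relation between $U_q$ and $\Omega_{\ba_q,\bb_q}$ from~\cite{KLZ,KSZ}, and~\eqref{e:threshold}. To be self-contained, we prove them too, in Lemma~\ref{l:univoque} and at the end of Section~\ref{s:cont}.

\section{Determining the dimension of $\pi_q(\Omega_{\ba,\bb})$}\label{s:formula}
For a word $w=w_1\cdots w_n$, put $q_w:=q_{w_1}\cdots q_{w_n}$, with $q_w=1$ if $w$ is empty. Two sequences $\bu\prec\bv$ can be written as $\bu=w\bu'$, $\bv=w\bv'$, where $\bu'$ starts with~$0$ and $\bv'$ starts with~$1$, and then
\begin{equation}\label{e:split}
\pi_q(\bv)-\pi_q(\bu)=\frac{\pi_q(\bv')-\pi_q(\bu')}{q_w}.
\end{equation}
Setting $\rho_q(\bu,\bv):=1/q_w$ defines an ultrametric on $\{0,1\}^\infty$. By~\eqref{e:split}, the map $\pi_q$ is Lipschitz for~$\rho_q$, and
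\begin{equation}\label{e:lower}
\pi_q(\bv)-\pi_q(\bu)\ge g_q(\ba,\bb)\,\rho_q(\bu,\bv)\qquad\text{for all $\bu\prec\bv$ in $\Omega_{\ba,\bb}$}.
\end{equation}
In particular, $\pi_q$ is non-decreasing on $\Omega_{\ba,\bb}$ when the gap is non-negative, so
\begin{equation}\label{e:gap}
g_q(\ba,\bb)\ge0\quad\Longrightarrow\quad g_q(\ba,\bb)=\pi_q\big(r(\ba,\bb)\big)-\pi_q\big(\ell(\ba,\bb)\big).
\end{equation}

Let $D_q(\ba,\bb)$ be the Hausdorff dimension of the metric space $(\Omega_{\ba,\bb},\rho_q)$. We omit the argument $(\ba,\bb)$ when it is fixed. Since $\rho_{q^t}=\rho_q^t$, we have $D_{q^t}=D_q/t$. Since larger bases give a smaller metric, it follows that
\begin{equation}\label{e:compare}
D_q/\kappa\le D_p\le\kappa D_q\qquad\text{if $\kappa\ge1$ and $q_i^{1/\kappa}\le p_i\le q_i^\kappa$ for $i=0,1$}.
\end{equation}

For $\lambda_q\le c\le\mu_q$, the \emph{$c$-itinerary} $u_1u_2\cdots$ of a point $x_1\in I_q$ is defined by
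\[
u_n:=\begin{cases}0&\text{if }x_n\le c,\\1&\text{if }x_n>c,\end{cases}\qquad x_{n+1}:=q_{u_n}x_n-u_n.
\]
The bounds on~$c$ keep all $x_n$ in~$I_q$, hence $x_n=\pi_q(u_nu_{n+1}\cdots)$. The $c$-itinerary is thus an expansion of~$x_1$ whose $0$-tails have values $\le c$ and whose $1$-tails have values $>c$.

Choose $\ba'\in[0]_{\ba,\bb}$ and $\bb'\in[1]_{\ba,\bb}$ with
\[
\pi_q(\ba')=M:=\max\pi_q([0]_{\ba,\bb}),\qquad\pi_q(\bb')=m:=\min\pi_q([1]_{\ba,\bb}).
\]
Then $g_q=m-M$, $m\ge\lambda_q$ and $M\le\mu_q$. The next lemma is essentially \cite[Lemma~2.4]{LSZ}, where $c=M$. We replace the induction used there by~\eqref{e:split}. The freedom in the choice of~$c$ will give the continuity.

\begin{lemma}\label{l:cover}
Let $m\le c\le M$. Then the $0$-tails of every $c$-itinerary are $\preceq\ba'$, and its $1$-tails are $\succeq\bb'$. In particular, $g_q\le0$ implies that $\pi_q(\Omega_{\ba,\bb})=I_q$.
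\end{lemma}

\begin{proof}
The $0$-tails of $\ba'$ have values $\le M$, and the $1$-tails of $\bb'$ have values $\ge m$. If a $c$-itinerary had a $0$-tail $\bu\succ\ba'$, then \eqref{e:split} would give
\[
c-M\ge\pi_q(\bu)-\pi_q(\ba')>\frac{c-M}{q_w}\ge c-M.
\]
If it had a $1$-tail $\bu\prec\bb'$, then \eqref{e:split} would give
\[
m-c>\pi_q(\bb')-\pi_q(\bu)\ge\frac{m-c}{q_w}\ge m-c.
\]
Both are absurd. As $\ba'\preceq\ba$ and $\bb'\succeq\bb$, all $c$-itineraries lie in $\Omega_{\ba,\bb}$.
\end{proof}

This already yields the dimension formula, for all pairs $(\ba,\bb)$. Put
\[
K(t):=\pi_{q^t}\big(r(\ba,\bb)\big)-\pi_{q^t}\big(\ell(\ba,\bb)\big)\qquad(t>0).
\]

\begin{proposition}\label{p:formula}
The number $s:=D_q$ is finite, and $d_q=\min\{1,s\}$. Moreover,
\[
g_{q^t}\le0\ \text{ for }0<t<s,\qquad g_{q^t}=K(t)>0\ \text{ for }t>s,
\]
and $g_{q^s}=K(s)=0$ if $s>0$. Thus $s$ is the largest zero of~$K$ if $K$ has a zero, and $s=0$ otherwise.
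\end{proposition}

\begin{proof}
If $g_q>0$, then $\pi_q$ is bi-Lipschitz on $\Omega_{\ba,\bb}$ by~\eqref{e:lower}, so $D_q=d_q\le1$. If $g_q\le0$, then the Lipschitz map $\pi_q$ sends $\Omega_{\ba,\bb}$ onto~$I_q$ by Lemma~\ref{l:cover}, so $D_q\ge d_q=1$. In both cases, $d_q=\min\{1,s\}$.

Apply this to $q^t$ in place of~$q$. Since $D_{q^t}=s/t$, we get
\[
g_{q^t}>0\ \Longrightarrow\ s\le t,\qquad\qquad g_{q^t}\le0\ \Longrightarrow\ s\ge t.
\]
For large~$t$, we have $g_{q^t}\ge\lambda_{q^t}-\mu_{q^t}>0$, so $s$ is finite. The two implications give the sign of $g_{q^t}$ for $t\ne s$. The function $t\mapsto g_{q^t}$ is continuous, because $\pi_{q^t}(\bu)$ is continuous in $(t,\bu)$ and the sets $[i]_{\ba,\bb}$ are compact. Hence $g_{q^s}=0$ if $s>0$. Finally, $g_{q^t}=K(t)$ whenever $g_{q^t}\ge0$, by~\eqref{e:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shift}]
We first check the classical identity (cf.~\cite{Fur})
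\begin{equation}\label{e:entropy}
h(\Omega_{\ba,\bb})=D_{e,e}(\ba,\bb),
\end{equation}
for an arbitrary pair $(\ba,\bb)$. Let $N_n$ be the number of prefixes of length~$n$ in~$\Omega_{\ba,\bb}$, and let $\beta=e^t$. If $t>D_{e,e}$, then $g_{\beta,\beta}>0$, and by~\eqref{e:lower} the interval $I_{\beta,\beta}$ contains $N_n$ points at mutual distances at least $g_{\beta,\beta}\beta^{-n}$. Hence $N_n=O(\beta^n)$. If $t=D_{e,e}>0$, then $g_{\beta,\beta}=0$, and by Lemma~\ref{l:cover} the interval $I_{\beta,\beta}$ is covered by $N_n$ intervals of length $\beta^{-n}|I_{\beta,\beta}|$. Hence $N_n\ge\beta^n$. This proves~\eqref{e:entropy}.

Now let $\ba,\bb\in\Omega_{\ba,\bb}$, so that $\ell(\ba,\bb)=\ba$ and $r(\ba,\bb)=\bb$. Proposition~\ref{p:formula} for the bases $(e,e)$ shows that $D_{e,e}=0$ in case~(i) and $D_{e,e}>0$ in case~(ii). By~\eqref{e:compare}, the same holds for~$D_q$. The formulas are now given by Proposition~\ref{p:formula} for $(e,e)$ and for~$q$.
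\end{proof}

We turn to unique expansions. If two distinct sequences have the same value, then by~\eqref{e:split} their tails at the first difference have a common value~$x$, and $\lambda_q\le x\le\mu_q$. Conversely, every such~$x$ has an expansion starting with~$0$ and one starting with~$1$, since $q_0x$ and $q_1x-1$ lie in~$I_q$. Therefore
\begin{equation}\label{e:unique}
U_q=\{\bu:\text{all $0$-tails have values $<\lambda_q$, all $1$-tails have values $>\mu_q$}\},
\end{equation}
and $U_q=\{0,1\}^\infty$ if $\lambda_q>\mu_q$.

For $\lambda_q\le\mu_q$, call $(\ba,\bb)$ a \emph{boundary pair} for~$q$ if $\pi_q(\ba)=\lambda_q$, $\pi_q(\bb)=\mu_q$, the $0$-tails of~$\ba$ have values $\le\lambda_q$, and the $1$-tails of~$\bb$ have values $\ge\mu_q$. For the pair $(\ba_q,\bb_q)$, the following lemma is known from~\cite{KLZ,KSZ}. We allow all boundary pairs because this notion passes to limits.

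\begin{lemma}\label{l:univoque}
Let $\lambda_q\le\mu_q$. Then $(\ba_q,\bb_q)$ is a boundary pair for~$q$. For every boundary pair $(\ba,\bb)$, we have $g_q(\ba,\bb)\ge\mu_q-\lambda_q$, and $U_q$ is a subset of $\Omega_{\ba,\bb}$ with countable complement. In particular, $\dim_H\cU_q=d_q(\ba,\bb)$.
\end{lemma}

\begin{proof}
The $\lambda_q$-itinerary of~$\lambda_q$ has no tail $10^\infty$, so it does not end with~$0^\infty$. Any larger expansion of~$\lambda_q$ has, at the first difference, a $1$-tail of value $\le\lambda_q$, which must be~$10^\infty$. Hence this itinerary is~$\ba_q$, and $\ba_q$ has the required properties. The argument for~$\bb_q$ is symmetric, with $c=\mu_q$ and the digit~$1$ chosen when $x_n=c$.

Let $(\ba,\bb)$ be a boundary pair. By~\eqref{e:split}, $\bu\succ\ba$ implies $\pi_q(\bu)\ge\lambda_q$, and $\bu\prec\bb$ implies $\pi_q(\bu)\le\mu_q$. Thus $U_q\subseteq\Omega_{\ba,\bb}$ by~\eqref{e:unique}.

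If $\ba'=\ba$, then $M=\lambda_q$. Otherwise $\ba'\prec\ba$, and \eqref{e:split} gives $\lambda_q-M\ge(\lambda_q-M)/q_w$ with a non-empty word~$w$. In both cases $M\le\lambda_q$, and symmetrically $m\ge\mu_q$. This proves the bound on the gap. It also shows that every element of $\Omega_{\ba,\bb}\setminus U_q$ has a tail of value $\lambda_q$ or~$\mu_q$. At most two elements of $\Omega_{\ba,\bb}$ have such a value: for $\lambda_q<\mu_q$ this follows from~\eqref{e:lower}, and for $\lambda_q=\mu_q$ the only candidates are $01^\infty$ and~$10^\infty$. Hence $\Omega_{\ba,\bb}\setminus U_q$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $q_1\ge\frac{q_0}{q_0-1}$. Then either $U_q=\{0,1\}^\infty$ or $(01^\infty,10^\infty)$ is a boundary pair, so $s=d_q(01^\infty,10^\infty)$. For this pair, $K(t)=\lambda_{q^t}-\mu_{q^t}$ vanishes if and only if $q_0^{-t}+q_1^{-t}=1$. The unique solution is~$1$ if $q_1=\frac{q_0}{q_0-1}$ and lies in $(0,1)$ otherwise. Proposition~\ref{p:formula} gives (iii) and~(iv).

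Part~(i) and the inequality $s>0$ in~(ii) are~\eqref{e:threshold}. In~(ii), Lemma~\ref{l:univoque} gives $s=d_q(\ba_q,\bb_q)$ and $g_q(\ba_q,\bb_q)>0$. By Proposition~\ref{p:formula}, the latter forces $D_q(\ba_q,\bb_q)<1$. Hence $s=D_q(\ba_q,\bb_q)<1$, and $s$ is the largest zero of~$K$.
\end{proof}

\section{Continuity of the dimension of $\pi_q(\Omega_{\ba,\bb})$}\label{s:cont}
When the gap is not zero, the bound that it gives on~$D_q$ persists under small changes of the hole.

\begin{lemma}\label{l:stable}
If $g_q(\ba,\bb)>0$, then $D_q\le1$ in a neighbourhood of $(\ba,\bb)$. If $g_q(\ba,\bb)<0$, then $D_q\ge1$ in a neighbourhood of $(\ba,\bb)$.
\end{lemma}

\begin{proof}
Suppose that $(\ba_k,\bb_k)\to(\ba,\bb)$ and $D_q(\ba_k,\bb_k)>1$. Then $g_q(\ba_k,\bb_k)\le0$ by Proposition~\ref{p:formula}, so there are $\bu_k\in[0]_{\ba_k,\bb_k}$ and $\bv_k\in[1]_{\ba_k,\bb_k}$ with $\pi_q(\bu_k)\ge\pi_q(\bv_k)$. Along a subsequence, $(\bu_k,\bv_k)$ converges to some $(\bu,\bv)$. As the relation $\preceq$ is closed, we have $\bu\in[0]_{\ba,\bb}$ and $\bv\in[1]_{\ba,\bb}$, thus $g_q(\ba,\bb)\le0$. This proves the first assertion.

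Let now $g_q(\ba,\bb)<0$, and fix $c$ with $m<c<M$. Choose $N$ such that the values of any two sequences with the same first $N$ digits differ by less than $\min\{M-c,c-m\}$. A $0$-tail $\bu$ of a $c$-itinerary satisfies $\bu\preceq\ba'\preceq\ba$ by Lemma~\ref{l:cover}. Since $\pi_q(\bu)\le c$ and $\pi_q(\ba')=M$, it differs from~$\ba'$ within the first $N$ digits. Hence $\bu\prec\tilde\ba$ for every $\tilde\ba$ that shares its first $N$ digits with~$\ba$. In the same way, the $1$-tails of $c$-itineraries are larger than every $\tilde\bb$ that shares its first $N$ digits with~$\bb$. So $\Omega_{\tilde\ba,\tilde\bb}$ contains all $c$-itineraries. Its image under~$\pi_q$ is therefore~$I_q$, and $D_q(\tilde\ba,\tilde\bb)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:contshift}]
By Proposition~\ref{p:formula} and~\eqref{e:entropy}, it suffices to show that $D_q(\ba,\bb)$ is continuous in $(q,\ba,\bb)$. As \eqref{e:compare} holds for all pairs $(\ba,\bb)$, we may fix~$q$. Let $s=D_q(\ba,\bb)$.

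For $t>s$, we have $g_{q^t}(\ba,\bb)>0$. Lemma~\ref{l:stable} for~$q^t$ gives $D_q\le t$ near $(\ba,\bb)$, so $D_q$ is upper semicontinuous at $(\ba,\bb)$.

For the lower semicontinuity, we may assume that $s>0$. For $0<t<s$, we have $g_{q^t}(\ba,\bb)\le0$, and equality implies $K(t)=0$ by~\eqref{e:gap}. The series defining~$K$ converge locally uniformly in the half-plane $\operatorname{Re}t>0$, and $K(t)>0$ for $t>s$. So $K$ is analytic with isolated zeros, and $g_{q^t}(\ba,\bb)<0$ for all $t<s$ close enough to~$s$. For each such~$t$, Lemma~\ref{l:stable} for~$q^t$ gives $D_q\ge t$ near $(\ba,\bb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
If $(\ba,\bb)$ is a boundary pair for~$q$, then
\begin{equation}\label{e:both}
\dim_H\cU_q=d_q(\ba,\bb)\qquad\text{and}\qquad h(U_q)=h(\Omega_{\ba,\bb}).
\end{equation}
Indeed, the first equality is in Lemma~\ref{l:univoque}. Covering $U_q$ by cylinders gives $\dim_H(U_q,\rho_{e,e})\le h(U_q)\le h(\Omega_{\ba,\bb})$, and the outer terms agree by Lemma~\ref{l:univoque} and~\eqref{e:entropy}.

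It suffices to prove the continuity on each of the two relatively closed sets $\{\lambda_q\ge\mu_q\}$ and $\{\lambda_q\le\mu_q\}$. On the first one, \eqref{e:both} holds with the fixed pair $(01^\infty,10^\infty)$, and Theorem~\ref{t:contshift} applies. In the second one, let $q^{(k)}\to q$. Since $\pi_q(\bu)$ is continuous in $(q,\bu)$, every limit point of the pairs $(\ba_{q^{(k)}},\bb_{q^{(k)}})$ is a boundary pair for~$q$. By compactness, \eqref{e:both} and Theorem~\ref{t:contshift}, we obtain that $\dim_H\cU_{q^{(k)}}\to\dim_H\cU_q$ and $h(U_{q^{(k)}})\to h(U_q)$.
\end{proof}

We close with a proof of the known equivalence~\eqref{e:threshold}, which was used only for parts (i) and~(ii) of Theorem~\ref{t:main}.

\begin{proof}[Proof of~\eqref{e:threshold}]
For $q_1<\cK(q_0)$, the set $\cU_q$ is countable. By Theorem~\ref{t:cont}, its dimension also vanishes for $q_1=\cK(q_0)$.

Let $q_1>\cK(q_0)$, and choose $p=(q_0,p_1)$ with $1<p_1<q_1$ such that $U_p$ is uncountable. Put
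\[
\Phi_q(\bu):=\sum_{k\,:\,u_k\ne u_1}\frac1{q_{u_1}\cdots q_{u_{k-1}}}.
\]
If $u_1=0$, then $\Phi_q(\bu)=q_1\pi_q(\bu)$. If $u_1=1$, then the telescoping identity $\sum_k(q_{u_k}-1)/(q_{u_1}\cdots q_{u_k})=1$ reads $(q_1-1)\pi_q(\bu)+(1-1/q_0)\Phi_q(\bu)=1$. So \eqref{e:unique} says that a sequence lies in~$U_q$ if and only if $\Phi_q<1$ at all its tails.

Passing from $p$ to~$q$ multiplies each term of~$\Phi$ by at most $\theta:=p_1/q_1<1$. The only exception is the first term when $u_1=0$, which is unchanged and at most~$1/q_0$. Hence
\[
\Phi_q\le\theta+(1-\theta)/q_0<1\qquad\text{on }U_p.
\]
By uniform continuity, there is an~$N$ such that $\Phi_q(\bu)<1$ whenever $u_1\cdots u_N$ is a prefix of an element of~$U_p$. The sequences in which all blocks of length~$N$ are such prefixes form a shift of finite type~$X$ with $U_p\subseteq X\subseteq U_q$.

View $X$ as the set of infinite paths in a finite graph. If no vertex had two different first-return loops, then every path would be eventually periodic, and $X$ would be countable. So some vertex has two such loops, and $h(U_q)\ge h(X)>0$. Take a pair $(\ba,\bb)$ satisfying~\eqref{e:both}. Then $D_q(\ba,\bb)>0$ by \eqref{e:entropy} and~\eqref{e:compare}, and $\dim_H\cU_q=\min\{1,D_q(\ba,\bb)\}>0$.
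\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P. Allaart and D. Kong, \emph{On the continuity of the Hausdorff dimension of the univoque set}, Adv. Math. \textbf{354} (2019), 106729.

\bibitem{BHV} M. Barnsley, B. Harding and A. Vince, \emph{The entropy of a special overlapping dynamical system}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 483--500.

\bibitem{BSV} M. Barnsley, W. Steiner and A. Vince, \emph{Critical itineraries of maps with constant slope and one discontinuity}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 547--565.

\bibitem{Bar} L. Barreira, \emph{A non-additive thermodynamic formalism and applications to dimension theory of hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 871--927.

\bibitem{Fur} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

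\bibitem{GH} P. Glendinning and T. Hall, \emph{Zeros of the kneading invariant and topological entropy for Lorenz maps}, Nonlinearity \textbf{9} (1996), 999--1014.

\bibitem{GS} P. Glendinning and N. Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. \textbf{8} (2001), 535--543.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, \emph{Hausdorff dimension of univoque sets and Devil's staircase}, Adv. Math. \textbf{305} (2017), 165--196.

\bibitem{KLZ} V. Komornik, J. Lu and Y. Zou, \emph{Expansions in multiple bases over general alphabets}, Acta Math. Hungar. \textbf{166} (2022), 481--506.

\bibitem{KSZ} V. Komornik, W. Steiner and Y. Zou, \emph{Unique double base expansions}, arXiv:2209.02373.

\bibitem{LM} R. Labarca and C. G. Moreira, \emph{Essential dynamics for Lorenz maps on the real line and the lexicographical world}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 683--694.

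\bibitem{LSZ} J. Lu, W. Steiner and Y. Zou, \emph{Hausdorff dimension of double base expansions and binary shifts with a hole}, arXiv:2509.04227.

\bibitem{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Dynamical systems, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{Par} W. Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. \textbf{122} (1966), 368--378.

\bibitem{Rai} P. Raith, \emph{Continuity of the Hausdorff dimension for invariant subsets of interval maps}, Acta Math. Univ. Comenianae \textbf{63} (1994), 39--53.

\bibitem{SSV} T. Samuel, N. Snigireva and A. Vince, \emph{Embedding the symbolic dynamics of Lorenz maps}, arXiv:1205.1197.

\end{thebibliography}

\end{document}
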